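\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ubar}{\bar u}
\newcommand{\vbar}{\bar v}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introfin}{Theorem \ref{thm:fin}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introsharp}{Theorem \ref{thm:sharp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
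\newtheorem{notation}[theorem]{Notation}

\title[Rational integers as sums of units]{Rational integers as sums of units in arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every number field $K$ and every $k\geq 1$, we obtain an asymptotic formula for the number of positive rational integers up to $X$ that are sums of at most $k$ units of $K$. This solves a problem posed by Jarden and Narkiewicz in 2007, whose quadratic case was recently settled by Frei, Widmer, and Ziegler. The count is either bounded or equal to $c(\log X)^\rho+O((\log X)^{\rho-1}\log^*X)$, and we give formulas for $\rho$ and $c$. The iterated logarithm $\log^*X$ can be omitted if $K$ has a real embedding, but in general the error term is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finitely generated multiplicative group satisfies few additive relations, and so one expects its sumsets to be thin and regular. The classical example is the group $U_K$ of units in the ring of integers of a number field $K$ (see \cite{BFT} for a survey). Given $k\geq 0$, let $A_k$ be the set of \emph{rational} integers that are sums of at most $k$ elements of $U_K$. Thus $A_0=\{0\}$ and $A_1=\{0,\pm1\}$. Set
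\[
N_k(X)=|\{n\in A_k:1\leq n\leq X\}|.
\]
Jarden and Narkiewicz \cite{JN} proved that $A_k$ has density zero, and they closed their paper with three problems. The third, Problem C, asks for an asymptotic formula for $N_k(X)$.

So far the problem has been studied under restrictions on $K$ or on $k$. Frei, Widmer, and Ziegler \cite{FWZ} solved it for quadratic fields. Tinkov\'a, Visser, and Yatsyna \cite{TVY} showed that $A_2$ is finite if $K$ has no real quadratic subfield. Sums of two units were studied further by Visser and Ziegler \cite{VZ}, and sums of three units by Premstaller, Vondru\v{s}ka, and Ziegler \cite{PVZ}.

In this article we solve the problem for all $K$ and all $k$. Given a number field $F$, write $d(F)$, $r(F)$, $R(F)$, and $w(F)$ for its degree, unit rank, regulator, and number of roots of unity. Let $K_0$ be the largest subfield of $K$ that is normal over $\Q$. Let $\cF$ be a set of representatives for the isomorphism classes of subfields $F\subseteq K_0$ with $r(F)\geq 1$, and let $\delta$ be the least degree of a member of $\cF$ (with $\delta=\infty$ if $\cF$ is empty). Our first result says when $N_k(X)$ is bounded.

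\begin{introfin}
The set $A_k$ is finite if and only if $k<\delta$. In that case $|A_k|$ is bounded in terms of $k$ and $d(K)$.
\end{introfin}

The evident source of elements of $A_k$ is that, for $F\in\cF$, the trace of a unit of $F$ is a sum of $d(F)$ units of $K$. Such a trace uses up $d(F)$ summands and depends on $r(F)$ integer parameters. Accordingly, for $\nu=(\nu_F)\in\N^{\cF}$ (where $0\in\N$), we set
\[
d(\nu)=\sum_{F\in\cF}\nu_Fd(F),\qquad r(\nu)=\sum_{F\in\cF}\nu_Fr(F),\qquad \rho=\max\{r(\nu):d(\nu)\leq k\}.
\]
Call $\nu$ \emph{optimal} if $d(\nu)\leq k$ and $r(\nu)=\rho$. In this case $k-d(\nu)<\delta$, and so $A_{k-d(\nu)}$ is finite. We may therefore define the positive constant
\begin{equation}\label{eq:c}
c=\frac12\sum_{\nu\text{ optimal}}|A_{k-d(\nu)}|\prod_{F\in\cF}\frac{1}{\nu_F!}\left(\frac{w(F)\,d(F)^{r(F)}}{r(F)!\,R(F)\,|\Aut(F)|}\right)^{\nu_F}.
\end{equation}
Let $\log^*X$ be the number of times one must apply $\log$ to $X$ in order to reach a value at most $1$. The following is our main result.

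\begin{intromain}
If $k\geq\delta$ then $\rho\geq 1$ and
\[
N_k(X)=c(\log X)^\rho+O\big((\log X)^{\rho-1}\log^*X\big).
\]
If $K$ has a real embedding then the factor $\log^*X$ can be omitted.
\end{intromain}

The factors $|A_s|$ in \eqref{eq:c} are the cardinalities of the finite sets from Theorem \ref{thm:fin}, and we do not give an algorithm to compute them in general. If $K$ has a real quadratic subfield then only $|A_0|=1$ and $|A_1|=3$ can occur.

The iterated logarithm comes from cancellation between complex conjugates. It cannot be replaced by a function of smaller order, for any value of $\rho$.

\begin{introsharp}
Let $K$ be the normal closure of a cubic field of negative discriminant, and let $k\geq 3$. Then $\rho=\lfloor k/3\rfloor$ and
\[
\limsup_{X\to\infty}\frac{N_k(X)-c(\log X)^\rho}{(\log X)^{\rho-1}\log^*X}>0.
\]
\end{introsharp}

Our starting point is an idea from Conant's work \cite{Co} on stable expansions of $(\Z,+)$. In Section 3 of that paper, the theorem of Evertse, Schlickewei, and Schmidt \cite{ESS} is used to show that linear equations see a finitely generated multiplicative monoid as a graph of bounded degree: a nondegenerate relation of given length can only involve points that are close together. We place such a graph on the unit group of the normal closure of $K$, where the Galois group acts by graph automorphisms. The summands of a rational integer then fall into clusters, and the Galois group permutes the sums of the clusters. This describes $A_k$ exactly in terms of traces (Proposition \ref{prop:structure}). The same graph shows that most elements of $A_k$ have essentially one such description.

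Some other ingredients have precedents as well. Comparing a representation with its Galois conjugates is a basic step in the papers on Problem C cited above. Sums of units have been counted using the Subspace Theorem and lattice points, without the condition that the sum be rational, by Everest \cite{Everest}, Fuchs, Tichy, and Ziegler \cite{FuTZ}, and Frei, Tichy, and Ziegler \cite{FrTZ}. Corvaja, Demeio, Rapinchuk, Ren, and Zannier \cite{CDRRZ} prove that sets with a purely exponential parametrization grow like a power of the logarithm of the height. Together with Laurent's theorem on subvarieties of tori, this suggests another route to the existence of some asymptotic formula. We do not use these counting results.

\section{Unit equations and sizes of units}\label{sec:background}

This section collects the three Diophantine results that we quote, and sets up the graph described above.

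\begin{notation}
Number fields are subfields of $\C$. We fix $K$ and $k\geq 1$, and implied constants may depend on both. Let $L$ be the normal closure of $K$ and let $G=\Gal(L/\Q)$, so that $K_0=\bigcap_{\sigma\in G}\sigma(K)$. The parameter $X$ is always sufficiently large, and $T=\log X$.

We write $\Tr_F$ for the trace from $F$ to $\Q$, and $\|\alpha\|$ for the largest modulus of a conjugate of an algebraic number $\alpha$. For $\alpha\in K$, let $\ell(\alpha)\in\N\cup\{\infty\}$ be the least number of elements of $U_K$ with sum $\alpha$. Multiplication by an element of $U_K$ does not change $\ell$. A sum is \textbf{nondegenerate} if none of its proper nonempty subsums is zero.
\end{notation}

The first fact is a special case of \cite[Theorem 1.1]{ESS}.

\begin{fact}\label{fact:ESS}
Let $\Gamma$ be a subgroup of $\C^*$ of finite rank, and let $m\geq 1$. The number of nondegenerate solutions of $x_1+\dots+x_m=1$ in $\Gamma^m$ is bounded in terms of $m$ and the rank of $\Gamma$.
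\end{fact}

\begin{definition}
Let $E$ be the set of all numbers $\pm x_i/x_j$, where $x_1+\dots+x_m=0$ is a nondegenerate sum of elements of $U_L$ with $2\leq m\leq 2k$. Two units $x,y\in U_L$ are \textbf{adjacent} if $x/y\in E$.
\end{definition}

\begin{proposition}\label{prop:graph}
Adjacency is reflexive, symmetric, $G$-invariant, and unaffected by changes of sign. The set $E$ is finite, of size bounded in terms of $k$ and $d(K)$. Any vanishing sum of at most $2k$ elements of $U_L$ can be partitioned into vanishing subsums, each of which has pairwise adjacent terms.
\end{proposition}
\begin{proof}
The first statement is clear from the definition. For the second, divide each relation by $-x_m$ and apply Fact \ref{fact:ESS} to $U_L$, whose rank is less than $d(K)!$. For the third, repeatedly remove a minimal nonempty vanishing subsum.
\end{proof}

The next fact is a special case of Evertse's inequality \cite[Theorem 2]{Ev}, applied at an archimedean place where $\max_i\|x_i\|$ is attained.

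\begin{fact}\label{fact:Ev}
Given $m\geq 1$ and $\epsilon>0$, there is $C>0$ such that, if $x_1,\dots,x_m\in U_K$ and no nonempty subsum of $x_1+\dots+x_m$ is zero, then
\[
\max_i\|x_i\|^{1-\epsilon}\leq C\,\|x_1+\dots+x_m\|.
\]
\end{fact}

The last fact is the Baker--Feldman bound \cite[Theorem 3.1]{Baker} for linear forms in $\log\beta$ and $\log(-1)$.

\begin{fact}\label{fact:Baker}
Suppose $\beta$ is algebraic, $|\beta|=1$, and $\beta$ is not a root of unity. Then there is $B>0$ such that $|\beta^p-1|\geq(2p)^{-B}$ for all integers $p\geq 1$.
\end{fact}

We also need a standard consequence of Dirichlet's unit theorem.

\begin{lemma}\label{lem:count}
If $r(F)\geq 1$ then
\[
|\{u\in U_F:\|u\|\leq X\}|=\gamma(F)T^{r(F)}+O(T^{r(F)-1}),\quad\text{where }\gamma(F)=\frac{w(F)\,d(F)^{r(F)}}{r(F)!\,R(F)}.
\]
\end{lemma}
\begin{proof}
Let $r=r(F)$. Choose embeddings $\sigma_0,\dots,\sigma_r$ representing the archimedean places, with local degrees $d_0,\dots,d_r$. The map $u\mapsto(d_i\log|\sigma_i(u)|)_i$ has kernel of order $w(F)$, and its image is a lattice in the hyperplane $\sum y_i=0$. Use $y_1,\dots,y_r$ as coordinates on this hyperplane, so that the lattice has covolume $R(F)$. The condition $\|u\|\leq X$ says that $y_i\leq d_iT$ for all $0\leq i\leq r$, which defines the dilate by $T$ of a fixed simplex. The substitution $z_i=d_iT-y_i$ turns it into $\{z_1,\dots,z_r\geq 0,\ z_1+\dots+z_r\leq d(F)T\}$, which has volume $(d(F)T)^r/r!$.
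\end{proof}

\section{Sums of units and traces}\label{sec:structure}

In this section we describe $A_k$ in terms of traces, and deduce the following criterion.

\begin{theorem}\label{thm:fin}
The set $A_k$ is finite if and only if $k<\delta$. In that case $|A_k|$ is bounded in terms of $k$ and $d(K)$.
\end{theorem}

\begin{proposition}\label{prop:structure}
There is a finite set $\cC$ of pairs $(F,b)$, where $F$ is a subfield of $K_0$ and $b$ is a nonzero algebraic integer in $F$, with the following properties. The size of $\cC$ is bounded in terms of $k$ and $d(K)$, and every $n\in A_k$ can be written as
\[
n=\Tr_{F_1}(b_1u_1)+\dots+\Tr_{F_t}(b_tu_t),
\]
where $(F_j,b_j)\in\cC$, $u_j\in U_{F_j}$, and
\begin{enumerate}[$(i)$]
\item $\sum_{j=1}^t\sum_{\sigma\colon F_j\to\C}\ell(\sigma(b_j))\leq k$;
\item $\|u_j\|=O(n^2)$ for all $j$.
\end{enumerate}
Conversely, any such expression satisfying $(i)$ is an element of $A_k$.
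\end{proposition}
\begin{proof}
The converse holds because each $\sigma(u_j)$ lies in $U_{K_0}\subseteq U_K$, so that $\ell(\sigma(b_ju_j))=\ell(\sigma(b_j))$.

Let $E'$ be the set of products of $k|G|$ elements of $E$, and let $E''$ be the set of nonzero sums of at most $k$ elements of $E'$. For each subfield $F\subseteq K_0$ and each $e\in E''$ such that $F\cap eU_L$ is nonempty, choose one $b\in F\cap eU_L$ and put $(F,b)$ in $\cC$. Note that $F\cap eU_L=bU_F$. By Proposition \ref{prop:graph}, $|\cC|$ is bounded as required.

For $n=0$ we take $t=0$. So fix a nonzero $n\in A_k$, and write $n=x_1+\dots+x_m$ with $x_i\in U_K$ and $m=\ell(n)\leq k$. By minimality, no nonempty subsum is zero. Consider the adjacency graph on
\[
V=\{\sigma(x_i):\sigma\in G,\ 1\leq i\leq m\}.
\]
The group $G$ permutes its connected components. For a component $Z$, set
\[
s(Z)=\sum_{i\,:\,x_i\in Z}x_i\in K.
\]

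\noindent\textit{Claim}: For every component $Z$ and every $\sigma\in G$, we have $s(\sigma Z)=\sigma(s(Z))$ and $s(Z)\neq 0$.

\noindent\textit{Proof}: Since $n$ is rational,
\[
x_1+\dots+x_m-\sigma(x_1)-\dots-\sigma(x_m)=0.
\]
Partition this sum as in Proposition \ref{prop:graph}. The elements $x_i$ and $\sigma(x_i)$ that appear in any one part lie in a single component. Adding the parts that belong to $\sigma Z$, we obtain
\[
\sum_{i\,:\,x_i\in\sigma Z}x_i=\sum_{i\,:\,\sigma(x_i)\in\sigma Z}\sigma(x_i),
\]
which is the first assertion. By the definition of $V$, there is $\sigma\in G$ such that $\sigma Z$ contains some $x_i$. Then $s(\sigma Z)$ is a nonempty subsum of $x_1+\dots+x_m$, so it is nonzero, and hence so is $s(Z)$.\hfill$\dashv$
\smallskip

By the claim, all conjugates of $s(Z)$ lie in $K$, and so $s(Z)\in K_0$. Moreover, the multiset of the numbers $s(Z)$ is $G$-invariant. It can therefore be partitioned into the complete sets of conjugates of some $\alpha_1,\dots,\alpha_t\in K_0$. With $F_j=\Q(\alpha_j)$, we have
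\[
n=\sum_Zs(Z)=\sum_{j=1}^t\Tr_{F_j}(\alpha_j),\qquad \sum_{j=1}^t\sum_{\sigma\colon F_j\to\C}\ell(\sigma(\alpha_j))=\sum_Z\ell(s(Z))\leq m.
\]
A component has at most $k|G|$ vertices, so the ratio of any two of them is in $E'$. Hence $\alpha_j\in eU_L$ for some $e\in E''$, and so $\alpha_j=b_ju_j$ with $(F_j,b_j)\in\cC$ and $u_j\in U_{F_j}$. Since $\ell(\sigma(\alpha_j))=\ell(\sigma(b_j))$, this proves $(i)$.

Finally, Fact \ref{fact:Ev} with $\epsilon=\frac12$ gives $\|x_i\|=O(n^2)$ for all $i$. Thus $\|\alpha_j\|=O(n^2)$, and $(ii)$ follows because $\cC$ is finite.
\end{proof}

Each term in $(i)$ is at least $1$, and so $(i)$ implies
\begin{equation}\label{eq:degrees}
d(F_1)+\dots+d(F_t)\leq k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Suppose $k<\delta$. By \eqref{eq:degrees}, $t\leq k$ and each $F_j$ has unit rank $0$, so it has at most six units. Therefore $|A_k|\leq(1+6|\cC|)^k$.

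Suppose $k\geq\delta$. Choose $F\in\cF$ of degree $\delta$, and $u\in U_F$ with $\|u\|>1$. Then $\Tr_F(u^p)\in A_k$ for all $p\geq 0$. These traces are unbounded, since
\[
\sum_{p\geq 0}\Tr_F(u^p)z^p=\sum_{\sigma\colon F\to\C}\frac{1}{1-\sigma(u)z}
\]
has a pole in the open unit disk.
\end{proof}

\begin{corollary}
The sets $A_k$ are finite for all $k$ if and only if $K_0$ is $\Q$ or an imaginary quadratic field. In particular, this holds if $K$ has prime degree and is not normal over $\Q$.
\end{corollary}

\section{The asymptotic formula}\label{sec:main}

For the whole of this section we assume $k\geq\delta$. Our goal is the main theorem, in which $c$ is given by \eqref{eq:c}.

\begin{theorem}\label{thm:main}
If $k\geq\delta$ then $\rho\geq 1$ and
\[
N_k(X)=c(\log X)^\rho+O\big((\log X)^{\rho-1}\log^*X\big).
\]
If $K$ has a real embedding then the factor $\log^*X$ can be omitted.
\end{theorem}

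That $\rho\geq 1$ is immediate from the definitions. The rest of the proof has two steps. We first pass from counting integers to counting tuples of units, and we then bound the number of large tuples with small trace.

\subsection{Most sums determine their summands}

\begin{notation}
Given an optimal $\nu$, fix a list $F_1,\dots,F_t$ in which each $F\in\cF$ appears $\nu_F$ times. Let $U_\nu=U_{F_1}\times\dots\times U_{F_t}$, a finitely generated abelian group of rank $\rho$. Let $I_\nu$ be the set of pairs $(j,\sigma)$, where $1\leq j\leq t$ and $\sigma\colon F_j\to\C$ is an embedding. Each $i=(j,\sigma)\in I_\nu$ defines a homomorphism $x_i\colon U_\nu\to U_K$ by $x_i(\ubar)=\sigma(u_j)$. Set
\[
\Tr\ubar=\sum_{i\in I_\nu}x_i(\ubar),\qquad\|\ubar\|=\max_{i\in I_\nu}|x_i(\ubar)|,\qquad\Omega_\nu=\{\ubar\in U_\nu:\|\ubar\|\leq X^3\}.
\]
Finally, let $a(\nu)=\prod_{F\in\cF}\nu_F!\,|\Aut(F)|^{\nu_F}$.
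\end{notation}

\begin{lemma}\label{lem:hom}
Let $\nu$ be optimal.
\begin{enumerate}[$(a)$]
\item For any fixed $\vbar\in U_\nu$ of infinite order, $\Omega_\nu$ meets $O(T^{\rho-1})$ cosets of $\langle\vbar\rangle$.
\item The homomorphisms $x_i$, and $x_i/x_{i'}$ for $i\neq i'$, have infinite image.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Units have norm $\pm1$, so $\log|x_i(\ubar)|=O(T)$ for all $i$ and all $\ubar\in\Omega_\nu$. By Dirichlet's theorem, the elements of $\Omega_\nu$ have word length $O(T)$ in a fixed finite generating set. The same is then true of their images in $U_\nu/\langle\vbar\rangle$, which has rank $\rho-1$.

$(b)$ Since each $U_{F_j}$ is infinite, the only case to consider is that of $x_i/x_{i'}$ with $i=(j,\sigma)$, $i'=(j,\sigma')$, and $\sigma\neq\sigma'$. Let $F'$ be the proper subfield of $F_j$ on which $\sigma$ and $\sigma'$ agree. If the image is finite then $U_{F'}$ has finite index in $U_{F_j}$, and so $r(F')=r(F_j)\geq 1$. But $2d(F')\leq d(F_j)$. Replacing $F_j$ by two copies of the member of $\cF$ isomorphic to $F'$ then increases $r(\nu)$ without increasing $d(\nu)$, contrary to optimality.
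\end{proof}

By Theorem \ref{thm:fin}, $A_{\delta-1}$ is finite. For each $m\in A_{\delta-1}$, fix a representation of $m$ as a sum of $\ell(m)$ units of $K$. Let $W$ be the finite set of units used in these representations.

\begin{definition}
A tuple $\ubar\in U_\nu$ is \textbf{separated} if $x_i(\ubar)$ and $x_{i'}(\ubar)$ are nonadjacent whenever $i\neq i'$, and no $x_i(\ubar)$ is adjacent to an element of $W$. A triple $(\nu,m,\ubar)$ is \textbf{good} if $\nu$ is optimal, $m\in A_{k-d(\nu)}$, and $\ubar\in\Omega_\nu$ is separated. Its \textbf{value} is $m+\Tr\ubar$, which is an element of $A_k$.
\end{definition}

\begin{lemma}\label{lem:sep}
$~$
\begin{enumerate}[$(a)$]
\item For optimal $\nu$, all but $O(T^{\rho-1})$ elements of $\Omega_\nu$ are separated.
\item All but $O(T^{\rho-1})$ elements of $A_k\cap[-X,X]$ are values of good triples.
\item The value of a good triple $(\nu,m,\ubar)$ is the value of exactly $a(\nu)$ good triples, all of which have the same $\nu$ and $m$.
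\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ If $\ubar$ is not separated then one of the homomorphisms in Lemma \ref{lem:hom}$(b)$ maps it into the finite set $E\cup EW$. For each of these homomorphisms, fix $\vbar$ whose image has infinite order. The homomorphism is then injective on every coset of $\langle\vbar\rangle$, and we conclude by Lemma \ref{lem:hom}$(a)$.

$(b)$ Write $n\in A_k\cap[-X,X]$ as in Proposition \ref{prop:structure}. There are $O(1)$ possibilities for the sequence $(F_j,b_j)_{j\leq t}$. Given this sequence, there are $O(T^{r(F_j)})$ possibilities for $u_j$, by $(ii)$ and Lemma \ref{lem:count}. By \eqref{eq:degrees} we have $\sum_jr(F_j)\leq\rho$. So, after discarding $O(T^{\rho-1})$ integers, we may assume $\sum_jr(F_j)=\rho$.

Suppose that $r(F_j)\geq 1$ and $b_j$ is not a unit. Then $\ell(\sigma(b_j))\geq 2$ for all $\sigma$, and so $(i)$ shows that \eqref{eq:degrees} remains true after adding another copy of $F_j$ to the list. This contradicts the definition of $\rho$. Hence $b_ju_j\in U_{F_j}$ whenever $r(F_j)\geq 1$.

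Replace the fields of positive rank by their representatives in $\cF$, which does not change traces or sizes. The corresponding terms add up to $\Tr\ubar$, for some optimal $\nu$ and some $\ubar\in U_\nu$ with $\|\ubar\|=O(X^2)$. In particular $\ubar\in\Omega_\nu$. By $(i)$, the remaining terms add up to some $m\in A_{k-d(\nu)}$. There are $O(1)$ pairs $(\nu,m)$. So by $(a)$, after discarding another $O(T^{\rho-1})$ integers, we may assume that $\ubar$ is separated.

$(c)$ Suppose $(\nu,m,\ubar)$ and $(\nu',m',\ubar')$ are good triples with the same value. Expand $m$ and $m'$ using their fixed representations. Then
\[
m+\sum_{i\in I_\nu}x_i(\ubar)-m'-\sum_{i'\in I_{\nu'}}x_{i'}(\ubar')=0
\]
is a vanishing sum of at most $2k$ units. Partition it as in Proposition \ref{prop:graph}. Since $\ubar$ is separated, the part containing $x_i(\ubar)$ contains no other term coming from $\ubar$, $m$, or $m'$. Since $\ubar'$ is separated, it contains at most one term coming from $\ubar'$. So it has the form $x_i(\ubar)-x_{i'}(\ubar')$. By symmetry, the numbers $x_i(\ubar)$ are a rearrangement of the numbers $x_{i'}(\ubar')$, and hence $m=m'$.

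The numbers $x_i(\ubar)$ are distinct, because adjacency is reflexive. Thus $\Q(u_j)=F_j$ for all $j$, and the $u_j$ are pairwise nonconjugate. The same holds for $\ubar'$. It follows that $\nu=\nu'$, and that $\ubar'$ is obtained from $\ubar$ by permuting coordinates that belong to the same field and applying a field automorphism in each coordinate. These operations form a group of order $a(\nu)$. It acts freely on the separated elements of $\Omega_\nu$ and preserves their traces, which proves $(c)$.
\end{proof}

Given an optimal $\nu$ and $m\in A_{k-d(\nu)}$, define
\[
D_{\nu,m}(X)=|\{\ubar\in\Omega_\nu:\|\ubar\|>X\text{ and }|m+\Tr\ubar|\leq X\}|.
\]

\begin{proposition}\label{prop:reduction}
We have
\[
N_k(X)=cT^\rho+\sum_{\nu\text{ optimal}}\ \sum_{m\in A_{k-d(\nu)}}\frac{D_{\nu,m}(X)}{2a(\nu)}+O(T^{\rho-1}).
\]
\end{proposition}
\begin{proof}
Since $A_k=-A_k$, Lemma \ref{lem:sep} gives
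\[
2N_k(X)+1=\sum_{\nu,m}\frac{|\{\ubar\in\Omega_\nu:|m+\Tr\ubar|\leq X\}|}{a(\nu)}+O(T^{\rho-1}).
\]
Fix $\nu$ and $m$. For large $X$, every $\ubar$ with $\|\ubar\|\leq X/(2k)$ satisfies $|m+\Tr\ubar|\leq X$. Applying Lemma \ref{lem:count} at $X/(2k)$ and at $X$, we see that the number of $\ubar$ with $\|\ubar\|\leq X$ and $|m+\Tr\ubar|\leq X$ is
\[
T^\rho\prod_{F\in\cF}\gamma(F)^{\nu_F}+O(T^{\rho-1}).
\]
The other tuples are counted by $D_{\nu,m}(X)$. Now compare with \eqref{eq:c}.
\end{proof}

\subsection{Cancellation in traces is rare}

\begin{proposition}\label{prop:cancel}
If $\nu$ is optimal and $m\in A_{k-d(\nu)}$, then $D_{\nu,m}(X)=O(T^{\rho-1}\log^*X)$. If $K_0$ is totally real then $D_{\nu,m}(X)=O(T^{\rho-1})$.
\end{proposition}
\begin{proof}
For $i=(j,\sigma)\in I_\nu$, let $\bar\imath=(j,\bar\sigma)$ and $\lambda_i=\log|x_i|$. Call $i$ \emph{real} if $\bar\imath=i$. By Dirichlet's theorem, the only linear relation among the logarithmic absolute values on $U_{F_j}$ is, up to scaling, the one given by the norm. This relation has at least two terms, and its coefficients are positive. Consequently $\lambda_i$ is a nonzero homomorphism from $U_\nu$ to $\R$, and so is $\lambda_i-\lambda_{i'}$ for any $i'\notin\{i,\bar\imath\}$.

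Let $\ubar$ be counted by $D_{\nu,m}(X)$. Choose $i$ with $|x_i(\ubar)|=\|\ubar\|$, and let $\mu$ be the largest of $T$ and the numbers $\lambda_{i'}(\ubar)$ for $i'\notin\{i,\bar\imath\}$. Then $\mu\leq\lambda_i(\ubar)$. The one or two terms of $\Tr\ubar$ indexed by $\{i,\bar\imath\}$ have a sum of modulus at most
\[
X+|m|+ke^\mu\leq(k+2)e^\mu.
\]
Now $\lambda_i(\ubar)-\mu=g(\ubar)$, where $g$ is one of the functions $\lambda_i-T$ or $\lambda_i-\lambda_{i'}$. Dividing by $|x_i(\ubar)|$, we obtain
\begin{equation}\label{eq:small}
g(\ubar)\geq 0\quad\text{and}\quad
\begin{cases}
1\leq(k+2)e^{-g(\ubar)}&\text{if $i$ is real,}\\
|1+\chi(\ubar)|\leq(k+2)e^{-g(\ubar)}&\text{otherwise,}
\end{cases}
\end{equation}
where $\chi=x_{\bar\imath}/x_i$. There are $O(1)$ choices for $i$ and $g$, so it suffices to fix them and count the solutions of \eqref{eq:small} in $\Omega_\nu$. Note that $g$ differs by a constant from a nonzero homomorphism $g_0$, and that $g_0$ does not depend on $X$.

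Suppose $i$ is real, as is always the case when $K_0$ is totally real. Fix $\vbar$ with $g_0(\vbar)>0$. Each coset of $\langle\vbar\rangle$ contains $O(1)$ tuples with $0\leq g(\ubar)\leq\log(k+2)$. By Lemma \ref{lem:hom}$(a)$, there are $O(T^{\rho-1})$ solutions.

Suppose $i$ is not real. By Lemma \ref{lem:hom}$(b)$, the tuples that $\chi$ sends to roots of unity form a proper subgroup of $U_\nu$. The kernel of $g_0$ is also proper, and no group is the union of two proper subgroups. So we may fix $\vbar$ such that $g_0(\vbar)>0$ and $\beta=\chi(\vbar)$ is not a root of unity. The values of $\chi$ are algebraic and have modulus $1$, so Fact \ref{fact:Baker} applies to $\beta$.

List the solutions in $\Omega_\nu$ that lie in a given coset of $\langle\vbar\rangle$ as $\ubar_1,\dots,\ubar_s$, in increasing order of $g_h:=g(\ubar_h)$. For $1\leq h<s$ we have $\ubar_{h+1}=\ubar_h\vbar^p$ for some integer $p$ with $1\leq p\leq g_{h+1}/g_0(\vbar)$, and
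\[
(2p)^{-B}\leq|\beta^p-1|=|\chi(\ubar_{h+1})-\chi(\ubar_h)|\leq 2(k+2)e^{-g_h}.
\]
Thus $g_h\leq C\log(2+g_{h+1})$ for a constant $C$. Applying this twice, we find a constant $C'$ such that $g_h\leq\log g_{h+2}$ whenever $g_{h+2}\geq C'$. Since $g_s=O(T)$, only $O(\log^*X)$ of the numbers $g_1,\dots,g_s$ are at least $C'$. These numbers are nonnegative and at least $g_0(\vbar)$ apart, so only $O(1)$ of them are less than $C'$. Hence $s=O(\log^*X)$, uniformly in the coset, and we conclude by Lemma \ref{lem:hom}$(a)$.
\end{proof}

\subsection{The main theorem and some special cases}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Propositions \ref{prop:reduction} and \ref{prop:cancel}. If $K$ has a real embedding then so does $K_0$, and therefore $K_0$, being normal, is totally real.
\end{proof}

For totally real normal fields the constant simplifies considerably.

\begin{corollary}
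Suppose $K$ is totally real and normal over $\Q$, of degree $d\geq 2$. Let $k=qd+s$ with $q\geq 1$ and $0\leq s<d$. If $s=0$ or $d$ is prime, then
\[
N_k(X)=\frac{|A_s|}{2\,q!}\left(\frac{2d^{d-2}}{(d-1)!\,R(K)}\right)^q(\log X)^{q(d-1)}+O\big((\log X)^{q(d-1)-1}\big).
\]
\end{corollary}
\begin{proof}
It suffices to show that the only optimal $\nu$ consists of $q$ copies of $K$. If $d$ is prime then $\cF=\{K\}$. If $s=0$, use that $r(F)/d(F)=1-1/d(F)$ is largest exactly when $F=K$.
\end{proof}

The case $d=2$ is the one treated in \cite{FWZ}. In general, several different $\nu$ can contribute to the main term.

\begin{example}\label{ex:cubic}
Let $F$ be a cubic field of negative discriminant, and let $K$ be its normal closure. The quadratic subfield of $K$ is imaginary, so $\cF=\{F,K\}$. These fields have degrees $3$ and $6$, and unit ranks $1$ and $2$. Hence $\rho=\lfloor k/3\rfloor$, and $\nu$ is optimal if and only if $\nu_F+2\nu_K=\rho$. For instance,
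\[
N_6(X)\sim\left(\frac{9}{R(F)^2}+\frac{3w(K)}{2R(K)}\right)(\log X)^2.
\]
\end{example}

\section{Complex cubic fields}\label{sec:sharp}

In the proof of Proposition \ref{prop:cancel}, successive solutions in a coset were shown to be exponentially far apart. For the fields in Example \ref{ex:cubic}, we now construct long chains of solutions that are only exponentially far apart.

\begin{theorem}\label{thm:sharp}
Let $K$ be the normal closure of a cubic field of negative discriminant, and let $k\geq 3$. Then $\rho=\lfloor k/3\rfloor$ and
\[
\limsup_{X\to\infty}\frac{N_k(X)-c(\log X)^\rho}{(\log X)^{\rho-1}\log^*X}>0.
\]
\end{theorem}
\begin{proof}
We may take the cubic member $F$ of $\cF$ to be contained in $\R$. By Example \ref{ex:cubic}, $\rho=\lfloor k/3\rfloor$, and the $\nu$ consisting of $\rho$ copies of $F$ is optimal. By Proposition \ref{prop:reduction}, it suffices to find arbitrarily large $X$ with $D_{\nu,0}(X)\gg T^{\rho-1}\log^*X$.

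Fix a unit $\theta>1$ of $F$. Its other conjugates $\eta$ and $\bar\eta$ have modulus $\theta^{-1/2}$. The number $\beta=\eta/\bar\eta$ is not a root of unity, since otherwise a positive power of $\theta$ would have degree less than $3$ and so would be a rational unit. For $p\geq 0$ we have
\begin{equation}\label{eq:trace}
\|\theta^{-p}\|=\theta^{p/2}\quad\text{and}\quad|\Tr_F(\theta^{-p})|\leq 1+\theta^{p/2}|1+\beta^p|.
\end{equation}
Set $\epsilon(t)=\frac14\theta^{-t/2}$.
\smallskip

\noindent\textit{Claim}: There is $C>0$ such that, for any integer $t\geq 1$ and any $y\in\C$ with $|y|=1$, some integer $p$ satisfies $2t\leq p\leq e^{Ct}$ and $|\beta^p-y|\leq\epsilon(t)$.

\noindent\textit{Proof}: By pigeonhole, there is an integer $q$ with $1\leq q\leq 1+2\pi/\epsilon(t)$ such that $\beta^q$ has an argument $\psi$ with $|\psi|\leq\epsilon(t)$. By Fact \ref{fact:Baker}, $|\psi|\geq(2q)^{-B}$. So the points $\beta^{2t+qh}$, for $0\leq h\leq 1+2\pi(2q)^B$, travel around the whole circle in steps of length at most $\epsilon(t)$. One of them is within $\epsilon(t)$ of $y$, and its exponent is $e^{O(t)}$.\hfill$\dashv$
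\smallskip

Fix an integer $t_1$ with $\theta^{t_1/2}\geq 2$. Using the claim, choose $t_2,t_3,\dots$ such that
\[
2t_h\leq t_{h+1}\leq e^{Ct_h}\quad\text{and}\quad|\beta^{t_{h+1}}-\beta^{t_h}|\leq\epsilon(t_h).
\]
In particular $\epsilon(t_{h+1})\leq\frac12\epsilon(t_h)$. Given a large integer $s$, use the claim again to choose $M$ with $2t_s\leq M\leq e^{Ct_s}$ and $|\beta^M+\beta^{-t_s}|\leq\epsilon(t_s)$. For $1\leq h\leq s$,
\[
|1+\beta^{M+t_h}|\leq|1+\beta^{M+t_s}|+|\beta^{t_s}-\beta^{t_h}|\leq\epsilon(t_h)+\dots+\epsilon(t_s)\leq 2\epsilon(t_h).
\]
Let $X=\theta^{M/2}$. By \eqref{eq:trace}, each of the $s$ units $u=\theta^{-M-t_h}$ satisfies
\[
X<\|u\|\leq X^2\quad\text{and}\quad|\Tr_F(u)|\leq 1+X/2.
\]
Extend such a $u$ to a tuple $\ubar\in U_\nu$ using any $\rho-1$ units $u'\in U_F$ with $\|u'\|\leq X/(4k)$. Then $|\Tr\ubar|\leq 1+3X/4\leq X$. By Lemma \ref{lem:count}, it follows that $D_{\nu,0}(X)\gg sT^{\rho-1}$.

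Finally, in the sequence $t_1,\dots,t_s,M,X$, a term $x$ is followed by a term of size $e^{O(x)}$, which is at most $\exp(\exp x)$ once $x$ is large. Hence $\log^*X\leq 2s+O(1)$. Since $X\to\infty$ as $s\to\infty$, the proof is complete.
\end{proof}

Facts \ref{fact:ESS} and \ref{fact:Ev} give no effective bound on the size of solutions, and so the implied constant in Theorem \ref{thm:main} is ineffective. For the same reason, our proof bounds the factors $|A_s|$ in \eqref{eq:c} without computing them.

\begin{question}
Is there an algorithm which, given $K$ and $s<\delta$, lists the elements of $A_s$?
\end{question}

\end{document}
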